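\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Homogeneous Planes]{Large scale averages and bi-Lipschitz parameterizations of homogeneous planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Freeman's theorem that an Ahlfors $2$-regular,
linearly locally connected, proper metric plane with a transitive uniformly
bi-Lipschitz group action is bi-Lipschitz equivalent to $\R^2$. The proof uses
neither quasiconformal theory nor the solution of Hilbert's Fifth Problem.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

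Metric planes that admit quasisymmetric parameterizations by $\R^2$ need not
admit bi-Lipschitz ones, even when they are Ahlfors $2$-regular. Freeman
\cite{Freeman} showed that what is missing is exactly a transitive group of
uniformly bi-Lipschitz maps. The proofs of this result known to us rest either
on quasisymmetric uniformization or on the structure theory of locally compact
groups.

Here we obtain it from textbook material and three volume counts. The idea is
to average Lipschitz functions over larger and larger balls. The limits of
these averages form a totally bounded set in the Lipschitz norm, so the
Peter--Weyl Theorem extracts from them an equivariant map into a Euclidean
space. This map turns the plane into a homogeneous Riemannian surface, and area
growth forces that surface to be flat.

Section~\ref{S:main} states the results and compares our argument with earlier
ones. Notation and the classical facts we need are collected in
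Section~\ref{S:prelims}. We study the averages in Section~\ref{S:averages},
construct the equivariant map in Section~\ref{S:map}, and obtain the
parameterization in Section~\ref{S:BL}.

\section{Main Results}\label{S:main}

Our goal is the following statement, which is \cite[Theorem 2.1]{Freeman}.

\begin{theorem}[Freeman]\label{T:R2}
Let $X$ be a proper metric space homeomorphic to $\R^2$, and assume that $X$ is
Ahlfors $2$-regular and linearly locally connected. Then each of the following
conditions implies the other two.
\begin{itemize}
\item[$(a)$] Some group of uniformly bi-Lipschitz homeomorphisms acts
transitively on $X$.
\item[$(b)$] $X$ is the image of $\R^2$ under a bi-Lipschitz homeomorphism.
\item[$(c)$] $X$ is the image of $\R^2$ under a quasihomogeneous homeomorphism.
\end{itemize}
\end{theorem}

The substance lies in $(a)\Rightarrow(b)$. In \cite{Freeman} this implication
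is derived from the uniformization theory of Bonk, Kleiner, and Wildrick
\cite{BK,Wildrick}, Tukia's conjugation theorem for quasiconformal groups
\cite{Tukia}, and the strong $A_\infty$ weights of David and Semmes
\cite{DS-weights}. A note added in proof there outlines a second argument,
valid for quasiconvex spaces in every dimension. It invokes the solution of
Hilbert's Fifth Problem \cite{MZ} and Berestovskii's description of homogeneous
geodesic spaces \cite{Berestovskii}. In the setting of Theorem~\ref{T:R2},
quasiconvexity must then be supplied by a further result, such as
\cite[Theorem B.6]{Semmes}. For later developments of these two lines of work,
see \cite{Ikonen} and \cite{CKLNO}, respectively.

We use none of these results. Their place is taken by the next theorem, which
we prove directly.

\begin{theorem}\label{T:map}
Suppose $X$ satisfies the hypotheses of Theorem~\ref{T:R2} and its isometry
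group $G$ is transitive. Then there exist $N\in\N$, a Lipschitz map
$F:X\to\R^N$, and a continuous homomorphism $\alpha:G\to\Isom(\R^N)$ such that
$F\circ g=\alpha(g)\circ F$ for all $g\in G$, and
\begin{equation}\label{E:continua}
\diam F(E)\gtrsim\diam E\quad\text{for every continuum }E\subset X.
\end{equation}
\end{theorem}

Several ingredients have precedents. Producing a Euclidean action from a finite
dimensional space of Lipschitz functions is the strategy of Kleiner's proof
\cite{Kleiner} of Gromov's polynomial growth theorem; see also
\cite{ST,Ozawa}, and \cite{PS} for locally compact groups. Those works use
harmonic functions or cocycles. We rely instead on the compactness of rescaled
balls, as in \cite{Gromov}, and on smoothing by convolution, as in Gleason's
lemmas (see \cite{Tao}). Slicing by level sets, as in Lemma~\ref{L:detect}, is
a classical way to bound the area of a surface from below. The count in
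Lemma~\ref{L:smooth} is the usual multiplicity bound for regular mappings
\cite{DS-book}. Finally, the passage to an invariant distance and the easy
implications of Theorem~\ref{T:R2} are as in \cite{Freeman}.

\section{Preliminaries}\label{S:prelims}

We write $A\lesssim B$ if $A\leq CB$, and $A\simeq B$ if
$A\lesssim B\lesssim A$. The constant $C$ may depend on $X$ and on objects that
have been fixed once and for all, but never on the points, sets, functions, or
scales under consideration. Open balls are denoted by $B(x;r)$, with a
subscript when the distance is not $d$. A \emph{continuum} is a compact
connected set.

Let $(X,d)$ be as in Theorem~\ref{T:R2}. Being proper and noncompact, $X$ is
unbounded. \emph{Ahlfors $2$-regularity} means that the Hausdorff measure
$\mu:=\mathcal{H}^2$ satisfies $\mu(B(x;r))\simeq r^2$ for all $x\in X$ and
$r>0$. \emph{Linear local connectivity} means that, for some $\lambda>1$, any
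two points of $B(x;r)$ lie on a continuum in $B(x;\lambda r)$, and any two
points outside $B(x;r)$ lie on a continuum that avoids $B(x;r/\lambda)$. A
homeomorphism $h:\R^2\to X$ is \emph{quasihomogeneous} if, for some
homeomorphism $\eta$ of $[0,\infty)$ and all distinct $x,y,z,w$,
\[d(h(x),h(y))\leq\eta\big(|x-y|/|z-w|\big)\,d(h(z),h(w)).\]

The group $G=\Isom(X)$ preserves $\mu$. By the Arzel\`a--Ascoli Theorem it is
locally compact and second countable in the compact-open topology. When it is
transitive, its orbit maps $G\to X$ are open
(\cite[Chapter II, Theorem 3.2]{Helgason}), and an invariant Radon measure on
$X$ is unique up to a constant factor.

\medskip
We need three classical facts. The first expresses the unicoherence of the
plane; see \cite[Chapter V]{Newman}.

\begin{fact}\label{F:plane}
If a compact set $S\subset\R^2$ separates two points, then some component of
$S$ separates them.
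\end{fact}

\begin{fact}[Peter--Weyl]\label{F:PW}
Suppose a group acts on a real Banach space by linear isometries, $\mathcal V$
is a totally bounded invariant set, and $\ep>0$. Then $\mathcal V$ lies within
distance $\ep$ of a finite dimensional invariant subspace, and this subspace
has an invariant inner product.
\end{fact}

Indeed, on the closed span of $\mathcal V$ all orbits are totally bounded, so
there the group has compact closure in the strong operator topology. For a
continuous representation of a compact group, the union of the finite
dimensional invariant subspaces is dense (\cite[Theorem 3.51]{HM}). Apply this
to a finite net in $\mathcal V$, and average an inner product over the compact
group.

The third fact is the closed subgroup theorem in its form for locally compact
groups; see \cite[Chapter III, \S8]{Bourbaki}.

\begin{fact}[Cartan]\label{F:Cartan}
If a locally compact group has a continuous injective homomorphism into a Lie
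group, then it is a Lie group and the homomorphism is smooth.
\end{fact}

The following observation will be applied to $X$ and to the Euclidean plane.

\begin{lemma}\label{L:tube}
Suppose every ball of radius $r$ in a metric measure space has measure
$\gtrsim r^2$. Then the open $r$-neighborhood of a continuum $E$ has measure
$\gtrsim r\diam E$.
\end{lemma}

\begin{proof}
Fix an endpoint of a diameter of $E$. By connectedness, $E$ contains a point at
distance $2jr$ from it for each integer $j$ with $0\leq 2jr\leq\diam E$. There
are more than $\diam E/(2r)$ such $j$, and the balls of radius $r$ about the
corresponding points are disjoint.
\end{proof}

\section{Large Scale Averages}\label{S:averages}

In this section and the next, $X$ and $G$ are as in Theorem~\ref{T:map}, and
$o\in X$ is a base point. For $R>0$ and a continuous function $f:X\to\R$, put
\[P_Rf(x):=\frac1{Z_R}\int_X\big(R-d(x,z)\big)_+\,f(z)\,d\mu(z),\]
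where $Z_R\simeq R^3$ is chosen so that $P_R1=1$. By homogeneity, $Z_R$ does
not depend on $x$, and $P_R(f\circ g)=(P_Rf)\circ g$ for $g\in G$. The kernel
is $1$-Lipschitz in $x$, so
\begin{equation}\label{E:gradient}
|P_Rf(x)-P_Rf(y)|\lesssim\frac{d(x,y)}{R}\,\sup_{B(x;R)\cup B(y;R)}|f|.
\end{equation}

If $f$ is $1$-Lipschitz, then $|P_Rf-f|\leq R$, and $P_Rf$ is $L$-Lipschitz for
a constant $L\geq1$ independent of $f$ and $R$. To check the second assertion,
use the first when $d(x,y)\geq R$, and apply \eqref{E:gradient} to $f-f(x)$
when $d(x,y)<R$.

We first show that averaging cannot flatten all Lipschitz functions along a
continuum, however large $R$ may be.

\begin{lemma}\label{L:detect}
There is $c>0$ such that, for every continuum $E\subset X$ and every
$R>\diam E$, some $1$-Lipschitz function $f$ satisfies
$\diam\big((P_Rf)(E)\big)\geq c\diam E$.
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the supremum of $|P_Rf(x)-P_Rf(y)|$ over all $1$-Lipschitz
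$f$. This is a $G$-invariant pseudodistance, and
\begin{equation}\label{E:rho}
d-2R\leq\rho\leq Ld,
\end{equation}
the lower bound coming from $f=d(x,\cdot)$. We claim that
\begin{equation}\label{E:volume}
\mu(B_\rho(x;r))\lesssim r^2\quad\text{for }x\in X\text{ and }0<r\leq R.
\end{equation}

Set $T:=3\lambda LR$. Given $t\geq T$, choose $z$ with $\rho(o,z)\geq2t$. The
compact set $\{\rho(o,\cdot)=t\}$ separates $o$ from $z$. By
Fact~\ref{F:plane}, so does one of its components $E_t$. Fix $y_t\in E_t$. By
\eqref{E:rho}, both $o$ and $z$ lie outside $B(y_t;3\lambda R)$, so they lie on
a continuum that avoids $B(y_t;3R)$. This continuum meets $E_t$, at a point
whose $\rho$-distance from $y_t$ is at least $R$. Hence $\rho(y_t,\cdot)$
takes every value in $[0,R]$ on $E_t$.

Now let $n:=\lfloor R/(2r)\rfloor+1$. For integers $0\leq i,j<n$, choose a
point of $E_t$ at $\rho$-distance $2ir$ from $y_t$, where $t=T+2jr$. These
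$n^2$ points are $2r$-separated with respect to $\rho$. The $\rho$-balls of
radius $r$ about them are therefore disjoint, and they lie in $B(o;T+4R)$. All
$\rho$-balls of radius $r$ have the same measure, so this measure is
$\lesssim R^2/n^2\leq4r^2$. This proves \eqref{E:volume}.

Suppose next that $\diam_\rho E<r\leq R/2$. The $(r/L)$-neighborhood of $E$ in
$(X,d)$ lies in a $\rho$-ball of radius $2r$. Lemma~\ref{L:tube} and
\eqref{E:volume} give $r\diam E\lesssim r^2$, that is, $r\gtrsim\diam E$. The
same conclusion is trivial for $r>R/2$. Thus $\diam_\rho E\gtrsim\diam E$, and
the lemma follows from the definition of $\rho$.
\end{proof}

We now let $R$ tend to infinity. Let $\mathcal L$ be the Banach space of
Lipschitz functions on $X$ modulo constants, where $\|u\|$ is the Lipschitz
constant of $u$. The group $G$ acts on $\mathcal L$ by the linear isometries
$u\mapsto u\circ g^{-1}$. Fix a nonprincipal ultrafilter $\omega$ on $\N$.
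Each sequence $(f_R)_{R\in\N}$ of $1$-Lipschitz functions determines a limit
\[u:=\lim_{R\to\omega}\big(P_Rf_R-P_Rf_R(o)\big).\]
Since the terms are $L$-Lipschitz, we have $\|u\|\leq L$, and the convergence
along $\omega$ is uniform on compact sets. Let $\mathcal V\subset\mathcal L$ be
the set of all such limits. It is $G$-invariant because $P_R$ commutes with
$G$.

\begin{lemma}\label{L:compact}
The set $\mathcal V$ is totally bounded in $\mathcal L$.
\end{lemma}

\begin{proof}
We may restrict attention to sequences with $f_R(o)=0$. Fix $\ep>0$. By
regularity, $B(o;2R)$ contains an $\ep R$-net $x_1,\dots,x_n$, with $n$
independent of $R$. Label a $1$-Lipschitz function $f$ vanishing at $o$ by the
list of integers $\lfloor f(x_i)/(\ep R)\rfloor$. Since $|f(x_i)|\leq2R$, the
labels belong to a finite set that is independent of $R$. If $f$ and $f'$ have
the same label, then $|f-f'|\leq3\ep R$ on $B(o;2R)$. By \eqref{E:gradient},
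the function $P_Rf-P_Rf'$ then has Lipschitz constant $\lesssim\ep$ on
$B(o;R)$.

For each sequence $(f_R)$, one label occurs for $\omega$-almost every $R$. If
two sequences share this label, then their limits satisfy
$\|u-u'\|\lesssim\ep$, because the balls $B(o;R)$ exhaust $X$. Thus
$\mathcal V$ is a finite union of sets of diameter $\lesssim\ep$.
\end{proof}

\section{An Equivariant Map into Euclidean Space}\label{S:map}

\begin{proof}[Proof of Theorem~\ref{T:map}]
Let $c$ be as in Lemma~\ref{L:detect}. By Lemma~\ref{L:compact} and
Fact~\ref{F:PW}, the set $\mathcal V$ lies within $c/2$ of a finite dimensional
invariant subspace $W\subset\mathcal L$. Choose functions $w_1,\dots,w_N$
representing an orthonormal basis for an invariant inner product on $W$, and
define
\[F:=(w_1,\dots,w_N):X\to\R^N.\]

This map is Lipschitz. Since $G$ acts orthogonally on $W$, for each $g\in G$
there is a Euclidean isometry $\alpha(g)$ with $F\circ g=\alpha(g)\circ F$. The
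$w_i$ are linearly independent modulo constants, so there are affinely
independent points $F(x_0),\dots,F(x_N)$. The map $\alpha(g)$ is determined by,
and depends continuously on, their images $F(gx_0),\dots,F(gx_N)$. Hence
$\alpha$ is a continuous homomorphism.

Given a continuum $E$, choose $f_R$ by Lemma~\ref{L:detect} for all large $R$.
The resulting limit $u\in\mathcal V$ has $\diam u(E)\geq c\diam E$. Take
$w=\sum a_iw_i$ with $\|u-w\|\leq c/2$. Then $\|w\|\leq L+c/2$, so the
coefficient vector satisfies $|a|\lesssim1$. We obtain \eqref{E:continua} from
\[\tfrac c2\diam E\leq\diam w(E)\leq|a|\diam F(E).\qedhere\]
\end{proof}

\begin{lemma}\label{L:smooth}
The space $X$ has the structure of a smooth surface on which $G$ acts by
diffeomorphisms and for which $F$ is an immersion.
\end{lemma}

\begin{proof}
By Fact~\ref{F:Cartan}, $G/\ker\alpha$ is a Lie group acting smoothly on
$\R^N$. Let $H<G$ be the stabilizer of $F(o)$. Then $M:=G/H$ is a smooth
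manifold, and $\iota(gH):=\alpha(g)F(o)$ is an injective immersion of $M$ into
$\R^N$. We have $F=\iota\circ p$, where $p:X\to M$ is the equivariant map
$p(go):=gH$. It is continuous and open, since the orbit maps $G\to X$ and
$G\to M$ are. It suffices to show that $m:=\dim M$ equals $2$ and that $p$ is
locally injective, for then we can pull back the smooth structure of $M$.

Suppose $m\leq1$. Then $p(o)$ has a relatively compact open neighborhood $I$
with finite boundary. The component $U$ of $p^{-1}(I)$ containing $o$ is open
and path connected, so it is bounded by \eqref{E:continua}. By
Fact~\ref{F:plane}, some component $E$ of $\partial U$ separates $X$, and so
$\diam E>0$. But $p(E)$ is a connected subset of $\partial I$, hence a point.
This contradicts \eqref{E:continua}. Therefore $m\geq2$.

Since $p$ is open, $F(B(o;1))$ contains a smoothly embedded $m$-dimensional
disk. Let $\Lambda$ be the Lipschitz constant of $F$. For small $r$ we can thus
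find $g_1,\dots,g_k\in G$, with $k\gtrsim r^{-m}$, such that
$g_jo\in B(o;1)$ and the points $F(g_jo)$ are $2\Lambda r$-separated. Let
$y_1,\dots,y_n$ be distinct points of $B(o;1)$ with $F(y_i)=F(o)$. Then
$F(g_jy_i)=F(g_jo)$. So, once $r$ is small enough, the $nk$ points
$g_jy_i\in B(o;2)$ are $2r$-separated. Comparing measures gives
\[n\,r^{2-m}\lesssim1\quad\text{for all sufficiently small }r.\]
Hence $m=2$ and $n\lesssim1$. In particular, there is $\delta>0$ such that
$F(y)\neq F(o)$ whenever $0<d(o,y)<\delta$. By equivariance the same $\delta$
works at every point, so $p$ is injective on balls of radius $\delta/2$.
\end{proof}

\section{Parameterizations by the Euclidean Plane}\label{S:BL}

\begin{proof}[Proof of Theorem~\ref{T:R2}]
Assume $(a)$, and let $G_0$ be the given group. The distance
$\sup_{g\in G_0}d(gx,gy)$ is $G_0$-invariant and comparable to $d$. Our
hypotheses survive a bi-Lipschitz change of distance, so we may assume that
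$G=\Isom(X)$ is transitive.

Take $F$ from Theorem~\ref{T:map}. By Lemma~\ref{L:smooth}, the Euclidean
metric pulls back under $F$ to a $G$-invariant Riemannian metric on $X$. Write
$\sigma$ for its distance function. For any piecewise smooth path $\gamma$ from
$x$ to $y$, \eqref{E:continua} gives
\[d(x,y)\leq\diam\gamma\lesssim\diam F(\gamma)\leq\operatorname{length}_\sigma(\gamma).\]
Therefore $d\lesssim\sigma$.

The Riemannian surface $(X,\sigma)$ is homogeneous, so it is complete and has
constant curvature. Being homeomorphic to $\R^2$, it is isometric to the
Euclidean plane or to a rescaled hyperbolic plane. Its area measure is
$G$-invariant, hence a constant multiple of $\mu$. Since $d\lesssim\sigma$, the
ball $B_\sigma(o;r)$ has area $\lesssim r^2$. This excludes the hyperbolic
case, so $(X,\sigma)$ is the Euclidean plane.

It remains to prove that $\sigma\lesssim d$. Given $x\neq y$, set $r:=2d(x,y)$
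and join $x$ to $y$ by a continuum $E\subset B(x;\lambda r)$. The
$r$-neighborhood of $E$ in $(X,\sigma)$ lies in a $d$-ball of radius
$\lesssim r$, so its area is $\lesssim r^2$. By Lemma~\ref{L:tube}, its area is
also $\gtrsim r\,\sigma(x,y)$. Thus $\sigma(x,y)\lesssim d(x,y)$, and $(b)$
follows.

\medskip
A $K$-bi-Lipschitz map is quasihomogeneous with $\eta(t)=K^2t$, so $(b)$
implies $(c)$. Finally, if $h:\R^2\to X$ is a quasihomogeneous homeomorphism,
then
\[d(h(z+v),h(w+v))\leq\eta(1)\,d(h(z),h(w))\]
whenever $z,w,z+v,w+v$ are distinct, and hence for all $z,w,v$ by continuity.
Conjugating the translations of $\R^2$ by $h$ therefore yields a transitive
group of $\eta(1)$-bi-Lipschitz homeomorphisms of $X$. So $(c)$ implies $(a)$.
\end{proof}

\end{document}
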